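\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\allzero}{\mathbf{0}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{On triply even binary codes of large dual distance}
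\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B27, 94B65, 11G09, 14G50}
\keywords{binary code, divisible code, triply even code, dual distance,
Drinfeld modular surface}

\begin{document}

\begin{abstract}
A binary linear code is triply even if all its weights are multiples of $8$.
We construct triply even codes of unbounded length $n$ whose dimension and
minimum weight are linear in $n$, and whose duals have minimum weight at
least $c\sqrt n$. The codewords come from the values of modular forms at
the supersingular points of Drinfeld modular surfaces. We bound the dual
distance in terms of the least degree of a curve through these points, and
estimate this degree from the valuations of torsion points. Whether the dual
distance can be linear remains open.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of MacWilliams, Sloane and Thompson \cite{MST}, there are doubly
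even self-dual codes whose minimum weight is proportional to their length.
Thus divisibility of the weights by $4$ does not prevent a code and its dual
from both being asymptotically good. Much less is known about triply even
codes, whose weights are divisible by $8$. These codes are the structure
codes of framed vertex operator algebras \cite{DGH,LY}, and they give quantum
codes with a transversal $T$ gate \cite{BH,RK}. In both subjects the
\emph{dual distance}, that is, the minimum weight of the dual code, is a basic
parameter. Betsumiya and Munemasa \cite{BM} classified the maximal triply even
codes of length $48$. Nine of the ten are doublings of self-dual codes and have
dual distance $4$, and the tenth has dual distance $2$.

Doubling produces asymptotically good triply even codes, but their dual
distance is bounded. The same is true of the recent constructions of
San-Jos\'e \cite{SJ} and of Lin, Wu and Cheng \cite{LWC}, which, following
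\cite{GG,Ng}, concatenate an algebraic geometry code with a fixed inner code.
Reddy and Kashyap \cite{RK} asked whether a family of triply even codes and
the family of their duals can both be asymptotically good. Reed--Muller codes
reach dual distance of order $n^{1/3}$, where $n$ is the length, and randomized
constructions such as that of Haah \cite{Ha} reach the exponent $1/2$, but in
both cases the rate tends to zero. At positive rate, the best bound known to us
is $2^{\Omega(\sqrt{\log n})}$, attained by the monomial codes of Wills
\cite{Wi}, whose relative minimum weight tends to zero. We know of no earlier
asymptotically good family of triply even codes with unbounded dual distance.

In this paper we prove that, for some $c>0$ and infinitely many $n$, there is
a triply even code $C$ of length $n$ with
\[
 \dim C\ge cn,\qquad d(C)\ge cn,\qquad d(C^\perp)\ge c\sqrt n,
\]
where $d$ denotes the minimum weight (Theorem~\ref{thm:main}). So the largest
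exponent known at any rate is attained by asymptotically good codes. This does
not settle the question of Reddy and Kashyap. It does reduce an affirmative
answer to a statement on the degrees of curves on certain surfaces
(Remark~\ref{rem:linear}). The constant $c$ is very small, and we make no attempt
to optimize it.

Our codes contain the all-ones vector and have length divisible by $16$. By
Lam and Yamauchi \cite{LY}, each is therefore a structure code of a holomorphic
framed vertex operator algebra of central charge $n/2$. The Miyamoto involutions
of its Virasoro frame generate a group of order at least $2^{cn}$, and every
irreducible submodule for the frame, other than the frame itself, has conformal
weight at least $\min\{d(C^\perp)/2,\,d(C)/16\}$.

The idea is to dispense with the inner code, which is the source of the short
dual codewords. We replace a symbol of $\FF_q$ by linearly independent traces
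of it. A product of three traces then involves Frobenius twists of the factors,
as in the work of Randriambololona \cite{Ra}, and the twists multiply degrees by
up to about $q^{2/3}$. Curves of large genus cannot absorb this, since they have
asymptotically at most $\sqrt q-1$ rational points per unit of genus \cite{DV}.
The supersingular points of a Drinfeld modular surface, however, form a complete
intersection of forms of weights $q^{1/3}-1$ and $q^{2/3}-1$. This is just at
the threshold, and a suitable choice of the traces removes the few twists which
are too large. Evaluation at supersingular points goes back to \cite{TVZ}.
Drinfeld modules of higher rank were used to find curves with many points in
\cite{BBGS}, and Maeda \cite{Ma} has recently constructed good codes from Siegel
modular varieties.

The sections are arranged as follows. In Section~\ref{sec:blocks} we give a
criterion for extracting a triply even code from a family of blocks. In
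Section~\ref{sec:power} we choose the traces. In Section~\ref{sec:surface} we
introduce the surfaces and bound their canonical divisors. In
Section~\ref{sec:curves} we bound the degrees of curves from below, and in
Section~\ref{sec:separation} we deduce that forms of weight $11$ separate
supersingular points. The codes are constructed in Section~\ref{sec:main}.

\section{Triply even codes built from blocks}\label{sec:blocks}

In this section we collect the combinatorial tools. All codes are binary and
linear. We write $x\ast y$ for the coordinatewise product of two vectors, so that
\begin{equation}\label{eq:wt}
 \wt(x+y)=\wt(x)+\wt(y)-2\wt(x\ast y).
\end{equation}
Recall that $d(C^\perp)>t$ if and only if $C$ projects onto $\FF_2^J$ for every
set $J$ of at most $t$ coordinates.

\begin{lem}[Olson \cite{Ol}]\label{lem:olson}
Let $p$ be a prime. Every sequence of more than $\sum_i(p^{e_i}-1)$ elements of
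$\bigoplus_i\ZZ/p^{e_i}\ZZ$ has a nonempty subsequence with sum zero.
\end{lem}

\begin{prop}\label{prop:select}
Let $H$ be an $\FF_2$-space of dimension $\kappa$, and let
$\beta_P:H\to\FF_2^s$ $(P\in D)$ be finitely many linear maps. Suppose that the
vectors
\[
 \pi(f,g)=\bigl(\wt(\beta_P(f)\ast\beta_P(g))\bigr)_{P\in D}\qquad(f,g\in H)
\]
generate a subgroup of $(\ZZ/4\ZZ)^D$ of order at most $2^M$, where $M$ is an
integer. Then there is a subset $D'\subset D$ with
$|D\setminus D'|\le 3M+7\kappa$ such that the code
$\{(\beta_P(f))_{P\in D'}\mid f\in H\}$ is triply even.
\end{prop}
\begin{proof}
Choose generators $z^{(1)},\dots,z^{(M)}$ of the subgroup and a basis
$f_1,\dots,f_\kappa$ of $H$. To each $P\in D$ attach the element
\[
 \bigl(z^{(1)}_P,\dots,z^{(M)}_P,\wt\beta_P(f_1),\dots,\wt\beta_P(f_\kappa)\bigr)
 \in(\ZZ/4\ZZ)^M\oplus(\ZZ/8\ZZ)^\kappa .
\]
Let $D'$ be a largest subset on which these elements sum to zero. The bound on
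$|D\setminus D'|$ follows from Lemma~\ref{lem:olson}. Any two codewords $x,y$
satisfy $\wt(x\ast y)\equiv0\pmod4$, so the weight modulo $8$ is additive by
\eqref{eq:wt}. It vanishes on a generating set, hence on the code.
\end{proof}

Let $q=2^m$, and let $\Tr$ be the trace from $\FF_q$ to $\FF_2$. To compute
modulo $4$, we use the Galois ring $\cW$ of characteristic $4$ with residue field
$\FF_q$. We denote by $[x]\in\cW$ the Teichm\"uller representative of
$x\in\FF_q$, and by $\sigma$ the automorphism of $\cW$ with $\sigma[x]=[x^2]$.

\begin{lem}\label{lem:galois}
For $x,y\in\FF_q$ we have
\begin{align}
 [\Tr x]&=\sum_{0\le i<m}[x^{2^i}]+2\sum_{0\le i<i'<m}[x^{2^i+2^{i'}}],
 \label{eq:tr}\\
 [x]+[y]&=[x+y]+2[\sqrt{xy}].\label{eq:add}
\end{align}
\end{lem}
\begin{proof}
The square of any element of $\cW$ with residue $z$ is $[z^2]$. Apply this to
$\sum_i[x^{2^i}]$ and to $[\sqrt x]+[\sqrt y]$.
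\end{proof}

\section{Independent sets with vanishing power sums}\label{sec:power}

From now on $a$ is a large integer, and
\[
 \ell=2^a,\qquad m=3a,\qquad q=2^m=\ell^3,\qquad
 w=\lfloor a^{1/3}\rfloor,\qquad s=\lfloor a/16\rfloor.
\]
In this section we choose $s$ independent linear forms on $\FF_q$ for which the
largest Frobenius twists cancel.

\begin{dfn}
A tuple of residues modulo $m$ is \emph{narrow} if its entries lie in
$\{r,r+1,\dots,r+2a-w\}$ for some residue $r$, and \emph{wide} otherwise.
\end{dfn}

Since $a$ is large, every pair is narrow. A wide triple cuts $\ZZ/m\ZZ$ into
three arcs, each shorter than $a+w$ and hence longer than $a-2w$. Thus its entries
are distinct. Moreover, if $(0,j,k)$ is wide, then one of $j,k$ lies in $I_1$ and
the other in $I_2$, where $I_t=\{ta-2w,\dots,ta+2w\}$. The two intervals are
disjoint.

\begin{prop}\label{prop:S}
If $a$ is sufficiently large, there is an $\FF_2$-linearly independent set
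$S\subset\FF_q$ of size $s$ such that
\[
 \sum_{\alpha\in S}\alpha^{2^i+2^j+2^k}=0
 \qquad\text{for every wide triple $(i,j,k)$.}
\]
\end{prop}
\begin{proof}
Let $U$ be the $\FF_2$-space spanned by the functions
$\alpha\mapsto\Tr(c\,\alpha^{2^i+2^j+2^k})$ on $\FF_q$, where $c\in\FF_q$ and
$(i,j,k)$ is wide. We may take $i=0$, $j\in I_1$ and $k\in I_2$, so
$\dim U\le m(4w+1)^2$. It suffices to find $S$ with $\sum_{\alpha\in S}u(\alpha)=0$
for all $u\in U$.

We first claim that
\begin{equation}\label{eq:bias}
 \bigl|\EE_\alpha(-1)^{u(\alpha)+l(\alpha)}\bigr|\le2^{-a/8}
\end{equation}
for every nonzero $u\in U$ and every linear form $l:\FF_q\to\FF_2$. Write
$u(\alpha)=\sum c_{ijk}\alpha^{2^i+2^j+2^k}$, summed over unordered wide triples,
with $c_{i+1,j+1,k+1}=c_{ijk}^2$. The third difference of $u+l$ in the directions
$x,y,z$ is the constant $\Tr(x\,b(y,z))$, where
\[
 b(y,z)=\sum_{j,k}c_{0jk}\,y^{2^j}z^{2^k},
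\]
summed over ordered pairs with $(0,j,k)$ wide. By three applications of the
Cauchy--Schwarz inequality, the eighth power of the left side of \eqref{eq:bias}
is at most the probability that $b(y,z)=0$.

Choose $j$ such that $c_{0jk}\ne0$ for some $k$. The coefficient of $y^{2^j}$ in
$b$ involves only indices $k$ from one of $I_1,I_2$. Hence it vanishes for at most
$2^{4w}$ values of $z$. For any other $z$, the polynomial $b(\cdot,z)$ is a power
of a nonzero polynomial of degree at most $2^{a+4w}$. The probability is therefore
at most $2^{4w-3a}+2^{4w-2a}\le2^{-a}$. This proves \eqref{eq:bias}.

Now fix a surjective linear map $\FF_q\to\FF_2^s$. Choose
$\alpha_1,\dots,\alpha_s$ independently at random, with $\alpha_i$ uniform in the
preimage of the $i$th unit vector. These elements are always linearly independent.
Expanding the indicator function of a preimage in characters, we obtain from
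\eqref{eq:bias} that $|\EE(-1)^{u(\alpha_i)}|\le2^s2^{-a/8}\le2^{-s}$ for $u\ne0$.
Thus the probability that $\sum_iu(\alpha_i)=0$ for all $u\in U$ is
\[
 \frac1{|U|}\sum_{u\in U}\prod_{i=1}^s\EE(-1)^{u(\alpha_i)}
 \ge\frac1{|U|}-2^{-s^2}.
\]
This is positive, since $s^2>m(4w+1)^2$ for large $a$.
\end{proof}

\section{Drinfeld modular surfaces}\label{sec:surface}

In this section we construct the surfaces. They are the analogues, in the special
characteristic $(T)$, of the compactified modular varieties of Pink \cite{Pi}. We
derive the properties that we need from two standard facts on Drinfeld modules,
the Weil pairing and the Tate uniformization.

Let $A=\FF_\ell[T]$, and let $\Fb$ be an algebraic closure of $\FF_q$. Grade
$\FF_q[g_1,g_2,g_3]$ by $\deg g_i=\ell^i-1$, and let $K_0$ be its field of
fractions. We consider the Drinfeld module $\varphi$ of rank $3$ over $K_0$ given by
\[
 \varphi_T(z)=g_1z^{\ell}+g_2z^{\ell^2}+g_3z^{\ell^3}.
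\]
As usual, $b\mapsto\varphi_b$ is the $\FF_\ell$-algebra homomorphism from $A$ to
the ring of $\FF_\ell$-linear polynomials under composition which is determined by
$\varphi_T$. Let
\[
 N=(T+1)^\delta\quad(\delta\ge2),\qquad |N|=\ell^\delta .
\]
The set $V$ of roots of $\varphi_N$ is a free $A/N$-module of rank $3$, and
\begin{equation}\label{eq:phiN}
 \varphi_N(z)=z\prod_{0\ne u\in V}(1+z/u).
\end{equation}
Let $K=\Fb(g_1,g_2,g_3)(V)$, let $G$ be the Galois group of $K$ over
$\Fb(g_1,g_2,g_3)$, and let $\bar R$ be the integral closure of
$\Fb[g_1,g_2,g_3]$ in $K$. The finite map $\Spec\bar R\to\mathbb A^3$ is \'etale
where $g_3\ne0$, because there $\varphi_N$ has derivative $1$ and invertible leading
coefficient.

By \eqref{eq:phiN}, the elements $1/u$ are the roots of a monic polynomial over
$\FF_q[g_1,g_2,g_3]$, which is homogeneous if its variable has degree $1$. The
splitting algebra of this polynomial is graded, and so are its irreducible components
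and their normalizations. Hence $\bar R$ is graded, with $1/u\in\bar R_1$. Set
\[
 X=\Proj\bar R,\qquad L=\cO_X(1),\qquad v=L^2 .
\]
The forms $g_1,g_2,g_3$ have no common zero on $X$. By \eqref{eq:phiN}, neither have
the forms $1/u$. Thus $X$ is a normal projective surface, $L$ is an ample and globally
generated line bundle, and $H^0(X,L^e)=\bar R_e$. The complement of the vertex in
$\Spec\bar R$ is a $\mathbb G_m$-torsor over $X$. Consequently the open set $X^\circ$
defined by $g_3\ne0$ is smooth. The forms $1/u$ have no zero on $X^\circ$. We call
$X\setminus X^\circ$ the \emph{boundary}.

\begin{dfn}
The \emph{supersingular points} are the common zeros of $g_1$ and $g_2$ on $X$. We
denote the set of these points by $D$, and put $\nu=|D|$.
\end{dfn}

We have $D\subset X^\circ$, and \'etaleness shows that $g_1$ and $g_2$ meet
transversally. Each $P\in D$ lies under exactly $q-1$ points of $\Spec\bar R$ above
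$o=(0,0,1)\in\mathbb A^3$. Hence
\begin{equation}\label{eq:nu}
 \nu=(\ell-1)(\ell^2-1)v,\qquad |G|=(q-1)\nu .
\end{equation}
We choose one of these $q-1$ points for each $P$, and write $f(P)$ for the value of
$f\in\bar R$ there.

\begin{lem}\label{lem:rational}
There is a graded $\FF_q$-subalgebra $R\subset\bar R$ with
$R\otimes_{\FF_q}\Fb=\bar R$ such that $f(P)\in\FF_q$ for all $f\in R$ and $P\in D$.
\end{lem}
\begin{proof}
The group $\Gal(K/K_0)$ embeds in $\GL_{A/N}(V)\times\Gal(\Fb/\FF_q)$. At $o$ we have
$\varphi_T(z)=z^q$. So the Frobenius element $\gamma$ of any point above $o$ acts on
$V$ as the scalar $T$, and on $\Fb$ as the $q$th power map. In particular $\gamma$ is
the same for all these points. It preserves the grading, and the closed subgroup that
it generates maps isomorphically onto $\Gal(\Fb/\FF_q)$. By Galois descent, the ring
$R$ of its invariants has the required properties.
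\end{proof}

\begin{lem}\label{lem:weil}
There is an element $h\in\bar R$ of degree $\ell^2+\ell+1$ with $h^{\ell-1}=g_3$.
Moreover, $\nu\le|N|^8$.
\end{lem}
\begin{proof}
The Weil pairing (\cite{vdH}, \cite[Section~3.7]{Pa}) is a Galois equivariant
isomorphism from $\bigwedge^3_{A/N}V$ to the $N$-torsion of the Drinfeld module $\psi$
with $\psi_T(z)=g_3z^\ell$. If $h^{\ell-1}=g_3$, then $\psi_T(z/h)=z^\ell/h$, so the
$N$-torsion of $\psi$ is contained in $h^{-1}\Fb$. It follows that $h\in K$, and that
the determinant of every element of $G$ lies in $\FF_\ell^\times$. Thus
$|G|\le(\ell-1)|\SL_3(A/N)|\le(\ell-1)|N|^8$, and \eqref{eq:nu} gives the result.
\end{proof}

The next proposition is the form of the Kodaira--Spencer isomorphism that we need. It
is essential that the exponent of $L$ depends on neither $\ell$ nor $N$.

\begin{prop}\label{prop:canonical}
There is an injection $\omega_X\to L^3$ of the canonical sheaf of $X$ which is an
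isomorphism on $X^\circ$.
\end{prop}
\begin{proof}
We claim that $h^\ell$ lies in the different of $\bar R$ over $\Fb[g_1,g_2,g_3]$ at
every prime of height one. Only the primes above $(g_3)$ are in question. Let $F$ be
the completion of $\Fb(g_1,g_2,g_3)$ at $(g_3)$, with valuation $\ord$ normalized by
$\ord(g_3)=\ell-1$, so that $\ord(h)=1$.

Over $F$, the module $\varphi$ has stable reduction of rank $2$. The Tate uniformization
(\cite[Proposition~7.2]{Dr}, \cite[Section~6.2]{Pa}) provides a Drinfeld module $\chi$ of
rank $2$ with good reduction, and a Galois stable lattice $\Lambda=\chi_A(\lambda)$ of
rank one in the separable closure of $F$, with $\ord(\lambda)<0$. The function
$e(z)=z\prod_{0\ne\lambda'\in\Lambda}(1+z/\lambda')$ satisfies
$e\circ\chi_b=\varphi_b\circ e$, and it induces a Galois equivariant isomorphism
$\chi_N^{-1}(\Lambda)/\Lambda\to V$.

If $\chi_{T+1}(y)=\lambda$, then $e(y)$ is a root of $\varphi_{T+1}$ of valuation
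$\ord(y)=\ord(\lambda)/\ell^2<0$. By the Newton polygon, the nonintegral roots of
$\varphi_{T+1}$ have valuation $-(\ell-1)/(\ell^3-\ell^2)$. Hence $\ord(\lambda)=-1$.

Let $F_1$ be the unramified extension of $F$ generated by the $N$-torsion of $\chi$,
and let $F_2=F_1(\lambda)$. The conjugates of $\lambda$ generate $\Lambda$, so they lie
in $\FF_\ell^\times\lambda$. Therefore $F_2/F_1$ is totally and tamely ramified of
degree $\ell-1$, with uniformizer $t=1/\lambda$, and its different has valuation
$\ell-2$. Now choose $y$ with $\chi_N(y)=\lambda$, and let $F_3=F_2(y)$. The element
$1/y$ is a root of the Eisenstein polynomial
\[
 p(z)=z^{|N|^2}\bigl(1+t\,\chi_N(1/z)\bigr),
\]
whose derivative is $t\,z^{|N|^2-2}$. So the different of $F_3/F_2$ has valuation
$2-2/|N|^2$, and that of $F_3/F$ has valuation less than $\ell$. Since
$F(V)\subset F_3$, the claim follows.

The canonical module of $\bar R$ is the inverse different times
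$dg_1\wedge dg_2\wedge dg_3$. By the claim it is contained in $\bar R\eta$, where
$\eta=h^{-\ell}\,dg_1\wedge dg_2\wedge dg_3$, with equality where $g_3\ne0$. The degree
of $\eta$ is
\[
 (\ell-1)+(\ell^2-1)+(\ell^3-1)-\ell(\ell^2+\ell+1)=-3.
\]
Passing to the associated sheaves on $X$, we obtain the result.
\end{proof}

\begin{lem}\label{lem:eval}
Let $e\ge1$.
\begin{enumerate}
\item The space $\{(f(P))_{P\in D}\mid f\in R_e\}$ has dimension at most
$(e+1)(\ell-1)v$ over $\FF_q$.
\item A nonzero $f\in R_e$ vanishes at no more than $e\nu/(\ell-1)$ points of $D$.
\end{enumerate}
\end{lem}
\begin{proof}
The irreducible components $Z_i$ of the curve $g_1=0$ cover $D$, and
$\sum_iL\cdot Z_i\le(\ell-1)v$. On the normalization of $Z_i$, the space of sections of
$L^e$ has dimension at most $e\,L\cdot Z_i+1\le(e+1)L\cdot Z_i$. This proves the first
assertion.

The pencil spanned by $g_2$ and $g_1^{\ell+1}$ has base locus $D$. So some member of it
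has no component in common with the divisor of $f$. The two divisors meet in at most
$e(\ell^2-1)v$ points, and the second assertion follows from \eqref{eq:nu}.
\end{proof}

\section{Degrees of curves}\label{sec:curves}

In this section we show that $X$ has no curve of small degree outside its boundary.
Comparing the valuations of torsion points with those of the roots of $\varphi_b$ is a
familiar device in the study of torsion of Drinfeld modules; see Ghioca \cite{Gh} and
Ingram \cite{In}. We combine it with a character sum over $V$, in the spirit of the
classical calculations with divisors of modular units.

Let $Y\subset X$ be an irreducible curve which meets $X^\circ$, and let $\tilde Y$ be its
normalization. For $x\in\tilde Y$ and $0\ne u\in V$, let $f_x(u)\ge0$ be the order of
vanishing of the section $1/u$ at $x$. We put $f_x(0)=0$. Then
\begin{equation}\label{eq:product}
 \sum_{x\in\tilde Y}f_x(u)=L\cdot Y\qquad(0\ne u\in V).
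\end{equation}
Trivializing $L$ near $x$, we may regard $V$ as an additive subgroup of the function
field of $Y$, and $f_x(u)$ as the order of the pole of $u$. For $t\ge0$, the set
\[
 V_x(t)=\{u\in V\mid f_x(u)\le t\}
\]
is therefore a subgroup of $V$. Let $H_x=\max_uf_x(u)$.

\begin{lem}\label{lem:local}
If $x$ lies over the boundary, then
\[
 H_x\ge|N|/\ell,\qquad |V_x(H_x/\ell)|\ge|N|^3/\ell^2 .
\]
\end{lem}
\begin{proof}
Let $r\in\{1,2\}$ be the largest index such that $g_r$ does not vanish at $x$. Let
$1\le j\le\delta$ and $b=(T+1)^j$, and let $Z\subset V$ be the kernel of $\varphi_b$. Then
$|Z|=\ell^{3j}$ and
\begin{equation}\label{eq:phib}
 \varphi_b(z)=z\prod_{0\ne\xi\in Z}(1+z/\xi).
\end{equation}
The reduction of $\varphi_b$ at $x$ has degree $\ell^{rj}$, so
$|Z\cap V_x(0)|=\ell^{rj}$. In particular, $V_x(0)$ has index $|N|^{3-r}$ in $V$.

Suppose that $u\in V$ minimizes $f_x$ on its coset $u+Z$, and that $f_x(u)>0$. Then
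$f_x(u+\xi)=\max\{f_x(u),f_x(\xi)\}$ for all $\xi\in Z$. Since $\varphi_b(u)\in V$, we
obtain from \eqref{eq:phib} that
\[
 H_x\ge f_x(\varphi_b(u))=\sum_{\xi\in Z}\bigl(f_x(u+\xi)-f_x(\xi)\bigr)
 \ge\ell^{rj}f_x(u)\ge\ell^jf_x(u).
\]
Thus $V=Z+V_x(H_x/\ell^j)$, and $V_x(H_x/\ell^j)$ has index at most $\ell^{(3-r)j}$ in $V$.

Taking $j=1$ gives the second inequality. Taking $j=\delta-1$ shows that
$V_x(H_x/\ell^{\delta-1})$ is strictly larger than $V_x(0)$. As $f_x$ takes integer values,
this forces $H_x\ge\ell^{\delta-1}$.
\end{proof}

\begin{prop}\label{prop:degree}
Every irreducible curve $Y\subset X$ which meets $X^\circ$ satisfies
\[
 L\cdot Y\ge\frac{|N|^4}{2\ell^3}.
\]
\end{prop}
\begin{proof}
Since $L$ is ample, $g_3$ vanishes at some point $x\in\tilde Y$. Choose a nontrivial
character $\varepsilon:V\to\{\pm1\}$ which is trivial on the proper subgroup $V_x(H_x-1)$.
For any $y\in\tilde Y$, the number $f_y(u)$ counts the integers $t$ with $0\le t<H_y$ and
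$u\notin V_y(t)$. Using \eqref{eq:product} and $\sum_{u\in V}\varepsilon(u)=0$, we find
\[
 L\cdot Y=-\sum_{u\in V}\varepsilon(u)\sum_{y}f_y(u)
 =\sum_y\sum_{t=0}^{H_y-1}\sum_{u\in V_y(t)}\varepsilon(u).
\]
Each innermost sum is taken over a subgroup, so it is nonnegative. For $y=x$ it equals
$|V_x(t)|$. At least $H_x/2$ integers $t$ satisfy $\lfloor H_x/\ell\rfloor\le t<H_x$.
Therefore Lemma~\ref{lem:local} gives
\[
 L\cdot Y\ge\frac{H_x}2\,|V_x(H_x/\ell)|\ge\frac{|N|^4}{2\ell^3}.\qedhere
\]
\end{proof}

Let $\mu$ be the least value of $L\cdot Y$ over the irreducible curves $Y$ which meet $D$,
and put
\[
 \tau=\min\{\mu,v\}.
\]
Proposition~\ref{prop:degree}, Lemma~\ref{lem:weil} and \eqref{eq:nu} imply
\begin{equation}\label{eq:tau}
 \tau\ge\frac{\sqrt\nu}{2\ell^3}.
\end{equation}
A component of the curve $g_1=0$ through a point of $D$ shows that $\mu\le(\ell-1)v$. Hence
$v$, $\nu$ and $\tau$ tend to infinity with $\delta$.

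\section{Separation of supersingular points}\label{sec:separation}

In this section we turn the bound on degrees into a statement on interpolation. The first
lemma is the argument of Musta\c{t}\u{a} and Schwede \cite{MS}, applied to several points at
once. We include the proof because $X$ may be singular.

\begin{lem}\label{lem:frob}
Let $W\subset X^\circ$ be a finite set and let $e\ge1$. Suppose that $e^2v>4|W|$ and that
\[
 e\,L\cdot Y>2\sum_{P\in W}\mult_PY
\]
for every irreducible curve $Y\subset X$. Then the sections of $L^{e+3}$ take arbitrary
values on $W$.
\end{lem}
\begin{proof}
Let $b:X'\to X$ be the blow-up of $W$, with exceptional curves $E_P$. By the
Nakai--Moishezon criterion, $M=b^*L^e(-2\sum_PE_P)$ is ample. By Serre vanishing,
$H^1(X',b^*\omega_X\otimes M^j)=0$ for a sufficiently large power $j=2^i$. Let $\fm_P$ be the
ideal of $P$. Since $b_*\cO_{X'}(-2jE_P)=\fm_P^{2j}$, the global sections of
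$\omega_X\otimes L^{ej}$ take arbitrary values modulo $\fm_P^{2j}$ at all the points $P\in W$
simultaneously.

The trace of the $i$th power $\Phi$ of the absolute Frobenius map gives an $\cO_X$-linear map
\[
 \Phi_*(\omega_X\otimes L^{ej})\to\omega_X\otimes L^e,
\]
which is surjective on the smooth locus \cite[Section~1.3]{BK}. The ideal $\fm_P$ has two local
generators, so $\fm_P^{2j}$ is contained in the ideal generated by their $j$th powers. Hence a
section which vanishes modulo $\fm_P^{2j}$ is sent to a section which vanishes at $P$. It
follows that the global sections of $\omega_X\otimes L^e$ take arbitrary values on $W$. Now
apply Proposition~\ref{prop:canonical}.
\end{proof}

\begin{prop}\label{prop:dim}
We have $\dim_{\FF_q}R_{11}\ge v$.
\end{prop}
\begin{proof}
Take $u_1,u_2,u_3\in V$ linearly independent over $\FF_\ell$. The equations
$\varphi_T(u_j)=\sum_ig_iu_j^{\ell^i}$ have nonzero Moore determinant, and
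$\varphi_T(u_j)\in V$. Hence $K=\Fb(V)$, and the sections $1/u$ map $X$ birationally onto its
image. By Bertini's theorem, two general linear combinations of these sections meet in a set
$W\subset X^\circ$ of exactly $v$ points.

Given an irreducible curve $Y$, some member of the pencil that they span does not contain $Y$.
So $L\cdot Y\ge\sum_{P\in W}\mult_PY$. Lemma~\ref{lem:frob} with $e=3$ gives
$\dim\bar R_6\ge v$. Multiplication by a nonzero element of $\bar R_5$ embeds $\bar R_6$ in
$\bar R_{11}$.
\end{proof}

\begin{prop}\label{prop:sep}
If $W\subset D$ and $|W|\le\tau$, then the evaluation map $R_{11}\to\FF_q^W$ is surjective.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:rational} we may work over $\Fb$. We apply Lemma~\ref{lem:frob} with $e=8$.
Clearly $64v>4|W|$. Let $Y$ be an irreducible curve which meets $W$, and put $d=L\cdot Y$, so
that $|W|\le\min\{d,v\}$. It suffices to show that $\sum_{P\in W}\mult_PY<4d$.

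Let $\rho:\hat X\to X$ be the minimal resolution, which is an isomorphism over $X^\circ$. By
Proposition~\ref{prop:canonical}, we can write
\[
 K_{\hat X}=3\rho^*L-B+Z,
\]
where $B$ is the strict transform of an effective divisor supported on the boundary, and $Z$ is
exceptional. By minimality, every exceptional curve $E$ satisfies $K_{\hat X}\cdot E\ge0$, hence
$Z\cdot E\ge0$. The intersection form on the exceptional curves is negative definite, so $-Z$ is
effective. Thus the strict transform $\hat Y$ of $Y$ satisfies $K_{\hat X}\cdot\hat Y\le3d$. The
Hodge index theorem gives $\hat Y^2\le d^2/v$.

Let $m_P=\mult_PY$, and let the sums below run over the points $P\in W\cap Y$. By the genus
formula,
\[
 \sum(m_P-1)^2\le\sum m_P(m_P-1)\le\hat Y^2+K_{\hat X}\cdot\hat Y+2\le\frac{d^2}v+5d .
\]
By the Cauchy--Schwarz inequality,
\[
 \Bigl(\sum(m_P-1)\Bigr)^2\le|W|\Bigl(\frac{d^2}v+5d\Bigr)\le6d^2 .
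\]
Therefore $\sum m_P\le(1+\sqrt6)d<4d$.
\end{proof}

\section{Construction of triply even codes of large dual distance}\label{sec:main}

We now combine the preceding results. Put $E=33\cdot2^{2a-w}$. We fix $a$ once and for all, so
large that every pair is narrow, Proposition~\ref{prop:S} applies, $s\ge6$, and
\begin{equation}\label{eq:large}
 6m^4(3E+2)+84m\le\frac{\ell^2-1}4 .
\end{equation}
This is possible because $E=33\cdot2^{-w}\ell^2$ and $2^w$ grows faster than any power of $m$.
Note that $\ell\ge2^{96}$. From here on only $\delta$ varies.

Let $S$ be as in Proposition~\ref{prop:S}. Regard $H=R_{11}$ as an $\FF_2$-space, and let
$\kappa$ be its dimension. By Lemma~\ref{lem:eval}, evaluation on $D$ is injective on $H$. The
same lemma and Proposition~\ref{prop:dim} give
\begin{equation}\label{eq:kappa}
 mv\le\kappa\le12m(\ell-1)v .
\end{equation}
Given multipliers $\lambda_P\in\FF_q^\times$ $(P\in D)$, define
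\[
 \beta_P:H\to\FF_2^S,\qquad
 \beta_P(f)=\bigl(\Tr(\alpha\lambda_Pf(P))\bigr)_{\alpha\in S}.
\]
Since $S$ is linearly independent, the map
$x\mapsto(\Tr(\alpha\lambda_Px))_{\alpha\in S}$ from $\FF_q$ to $\FF_2^S$ is surjective.

\begin{lem}\label{lem:mult}
The multipliers can be chosen so that, for every nonzero $f\in H$, we have
$\beta_P(f)\notin\{\allzero,\allone\}$ for at least $\nu/2$ points $P\in D$.
\end{lem}
\begin{proof}
Choose the multipliers independently and uniformly at random, and fix $f\ne0$. By
Lemma~\ref{lem:eval}, $f$ vanishes at no more than $\nu/8$ points of $D$. At each of the other
points, $\beta_P(f)\in\{\allzero,\allone\}$ with probability at most $2^{2-s}\le2^{-4}$. If the
assertion fails for $f$, then this event occurs at $3\nu/8$ or more of those points. The
probability of this is at most $2^\nu2^{-3\nu/2}=2^{-\nu/2}$. Finally, $\kappa<\nu/2$ by
\eqref{eq:nu}, \eqref{eq:large} and \eqref{eq:kappa}.
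\end{proof}

We fix such multipliers. The next lemma is where the choice of $S$ enters.

\begin{lem}\label{lem:order}
The vectors $\pi(f,g)$ of Proposition~\ref{prop:select} generate a subgroup of $(\ZZ/4\ZZ)^D$ of
order at most $2^M$, where $M=2m^4(3E+2)(\ell-1)v$.
\end{lem}
\begin{proof}
We regard $(\ZZ/4\ZZ)^D$ as a subgroup of $\cW^D$. For $1\le e\le E$, let
\[
 \Lambda_e=\Bigl\{\bigl([F(P)]+2[\sqrt{F'(P)}]\bigr)_{P\in D}\Bigm|
 F\in R_e,\ F'\in R_{2e}\Bigr\}.
\]
By \eqref{eq:add}, the sum of the elements given by $(F_1,F_1')$ and $(F_2,F_2')$ is the element
given by $(F_1+F_2,\,F_1F_2+F_1'+F_2')$. So $\Lambda_e$ is a subgroup of $\cW^D$. By
Lemma~\ref{lem:eval},
\begin{equation}\label{eq:Lambda}
 \log_2|\Lambda_e|\le m(3E+2)(\ell-1)v .
\end{equation}

Let $f,g\in H$, and write $x=\lambda_Pf(P)$ and $y=\lambda_Pg(P)$. The $P$th coordinate of
$\pi(f,g)$ is $\sum_{\alpha\in S}[\Tr(\alpha x)][\Tr(\alpha y)]$. By \eqref{eq:tr}, it equals
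\[
 \sum_{i,j}p_{ij}\,[x^{2^i}y^{2^j}]
 +\sum_{i<i'}\sum_j2p_{ii'j}
 \bigl([x^{2^i+2^{i'}}y^{2^j}]+[y^{2^i+2^{i'}}x^{2^j}]\bigr),
\]
where the indices run from $0$ to $m-1$, and
\[
 p_{ij}=\sum_{\alpha\in S}[\alpha]^{2^i+2^j},\qquad
 p_{ii'j}=\sum_{\alpha\in S}[\alpha]^{2^i+2^{i'}+2^j}.
\]
If $(i,i',j)$ is wide, then $2p_{ii'j}=0$ by Proposition~\ref{prop:S}. Thus only narrow pairs and
triples contribute.

For each narrow pair or triple, choose $r$ such that its entries lie in $\{r,\dots,r+2a-w\}$ modulo
$m$. Each of the corresponding monomials in $f(P)$ and $g(P)$ has the form $F(P)^{2^r}$, where $F$
is a product of two or three factors $f^{2^k}$ or $g^{2^k}$ with $0\le k\le2a-w$. The degree $e$ of
$F$ depends only on the indices, and $e\le3\cdot11\cdot2^{2a-w}=E$. Hence, as $P$ varies, the
contribution of these indices is a vector in $z\ast\sigma^r(\Lambda_e)$, for a vector $z\in\cW^D$
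which does not depend on $f$ or $g$. So all the vectors $\pi(f,g)$ lie in a sum of at most
$m^2+m^3\le2m^3$ fixed subgroups, each of which satisfies the bound \eqref{eq:Lambda}.
\end{proof}

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that, for infinitely many multiples $n$ of $16$, there exists a
triply even code $C$ of length $n$ which contains $\allone$ and satisfies
\[
 \dim C\ge cn,\qquad d(C)\ge cn,\qquad d(C^\perp)\ge c\sqrt n .
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:order} and Proposition~\ref{prop:select}, there is a subset $D'\subset D$ such
that
\[
 C_1=\{(\beta_P(f))_{P\in D'}\mid f\in H\}
\]
is triply even and $|D\setminus D'|\le3M+7\kappa$. The right side is at most $\nu/4$, by
\eqref{eq:nu}, \eqref{eq:large} and \eqref{eq:kappa}. By Lemma~\ref{lem:mult}, the codeword of any
nonzero $f\in H$ has at least $\nu/4$ ones and at least $\nu/4$ zeros. In particular,
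$\dim C_1=\kappa$.

A set $J$ of at most $\tau$ coordinates of $C_1$ involves at most $\tau$ points of $D'$. By
Proposition~\ref{prop:sep}, the values of $f$ at these points can be prescribed arbitrarily, and
hence so can the corresponding blocks $\beta_P(f)$. Thus $C_1$ projects onto $\FF_2^J$.

Let $\delta$ be so large that $\tau>15$. Shorten $C_1$ on at most $15$ coordinates to make the
length $n$ a multiple of $16$, and let $C$ be generated by the resulting code and $\allone$. Then
$C$ is triply even, and
\begin{equation}\label{eq:final}
\begin{gathered}
 \tfrac34s\nu-15\le n\le s\nu,\qquad \dim C\ge mv-15,\\
 d(C)\ge\tfrac14\nu-15,\qquad d(C^\perp)>\tau-15 .
\end{gathered}
\end{equation}
The numbers $\ell$, $m$ and $s$ are fixed, and $\nu=(\ell-1)(\ell^2-1)v$ tends to infinity with
$\delta$. The result now follows from \eqref{eq:tau}.
\end{proof}

\begin{rem}\label{rem:linear}
The square root in Theorem~\ref{thm:main} comes only from Proposition~\ref{prop:degree}. By
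\eqref{eq:final}, the dual distance of $C$ exceeds $\min\{\mu,v\}-15$, while $v$ is proportional to
$n$ up to bounded factors. Suppose that, for one value of $a$ as above, there is an $\epsilon>0$ such
that for infinitely many $\delta$ every curve through a supersingular point has degree at least
$\epsilon L^2$. Then the same codes have linear dual distance. Their duals have rate at least $1/2$,
since $C\subset C^\perp$, so the question of Reddy and Kashyap would have an affirmative answer. We
do not know whether this hypothesis holds.
\end{rem}

\end{document}
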